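\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]

\newcommand{\pr}{\mathsf{P}}
\newcommand{\ep}{\mathsf{E}}
\newcommand{\Cov}{\operatorname{\mathsf{Cov}}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\ind}{\mathbf{1}}

\title{A short proof of the Cram\'er moderate deviation theorem\\
for Hotelling's $T^2$-statistic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A short and elementary proof is given of Liu and Shao's Cram\'er moderate
deviation theorem for Hotelling's $T^2$-statistic. It covers one and two
samples and the whole range $0\le x\le o(n^{1/6})$, and it needs only a finite
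third moment. The observations are replaced by normal vectors one at a time.
A single observation can raise the self-normalized quadratic form by at most
one, so each replacement changes the expectation of a suitable test function
by a factor close to one, and these factors are simply multiplied. No change
of measure, Berry--Esseen bound, Stein equation or earlier moderate deviation
theorem is used.
\end{abstract}

\section{Introduction}\label{sec1}

Suppose that $m$ hypotheses on the equality of two $d$-dimensional mean
vectors are tested at once, each by Hotelling's statistic $T_n^2$. A multiple
comparison procedure acts on $p$-values as small as $1/m$, so the chi-squared
approximation must have a small \emph{relative} error far out in the tail; see
\citet{FHY07}. \citet{LS13} proved that, under the null hypothesis and a
finite $(3+\delta)$th moment,
\begin{equation}\label{intro}
\frac{\pr(T_n^2\ge x^2)}{\pr(\chi^2(d)\ge x^2)}\to1
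\qquad\text{uniformly for }x\in[0,o(n^{1/6})),
\end{equation}
which allows $m$ to be as large as $e^{o(n^{1/3})}$. They conjectured that a
third moment suffices, and this has recently been confirmed. We know of three
proofs of (\ref{intro}).

\begin{itemize}
\item \emph{Truncation and nets.} \citet{LS13} truncate the observations and
apply a moderate deviation theorem for bounded random vectors. They control
the random denominator over a net of directions with an estimate of
\citet{Sak91}, and restore the large observations by iteration.

\item \emph{Spherical caps.} \citet{JLWZ26} treat one sample under a third
moment. After truncation and ridge regularization, they average the univariate
theorem of \citet{JSW03} over directions, recover the radial tail by an Abel
inversion, and then remove the ridge and the truncation.

\item \emph{Stein's method.} \citet{LSSX26} treat one and two samples under a
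$p$th moment, $2<p\le3$, and also obtain the sharp order of the error. They
use a radial Stein equation with a regularized matrix argument, conditioning
on the absence of large observations, and a recursive error estimate.
\end{itemize}

The purpose of this paper is to show that (\ref{intro}) can be proved almost
as directly as the central limit theorem, by the replacement method of
\citet{Lin22}. That method usually adds up absolute errors, which are far too
large here. We make its errors relative by combining two facts. First, the
uncentered statistic
$Q=(\sum\xi_k)^\top(\sum\xi_k\xi_k^\top)^{-1}(\sum\xi_k)$ increases by at most
one when an observation is added, however large that observation is. Second,
if $f$ is a smooth version of $\min(e^t,1)$, then on $(-\infty,t+1]$ both $f$
and its first three derivatives are bounded by a constant times $f(t)$. Hence
replacing one observation by a normal vector multiplies $\ep f(Q-x^2)$ by
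$1+O((1+x)^3n^{-3/2})$, up to an exponentially small term. The product of $n$
such factors tends to one when $x=o(n^{1/6})$. Since a smooth step function is
a difference of two such functions $f$, the theorem follows. Apart from linear
algebra and Taylor's formula, the only tool is Bernstein's inequality.

Section~\ref{sec2} states the results and credits the ideas taken from earlier
work. Section~\ref{sec3} contains the proofs.

\section{Cram\'er type moderate deviations for Hotelling's
$T^2$-statistic}\label{sec2}

For Student's statistic, the Cram\'er type theorem under a third moment is due
to \citet{Shao99}, and \citet{JSW03} extended it to independent summands.
For Hotelling's statistic, \citet{DS06} found the asymptotics of the logarithm
of the tail. We work in the setting of \citet{LS13}.

Fix $d\ge1$. Let $X_1,\ldots,X_{n_1}$ and $Y_1,\ldots,Y_{n_2}$ be two
independent i.i.d.\ samples in $\R^d$, with means $\mu_1,\mu_2$ and positive
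definite covariance matrices $\Sigma_1,\Sigma_2$. Write $\bar X,\bar Y$ for
the sample means, and put $n=n_1+n_2$,
\[
V_{n1}=\frac1{n_1}\sum_{k=1}^{n_1}(X_k-\bar X)(X_k-\bar X)^\top,\qquad
V_{n2}=\frac1{n_2}\sum_{k=1}^{n_2}(Y_k-\bar Y)(Y_k-\bar Y)^\top
\]
and
\[
T_n^2=(\bar X-\bar Y)^\top
\Bigl(\frac{V_{n1}}{n_1}+\frac{V_{n2}}{n_2}\Bigr)^{-1}(\bar X-\bar Y).
\]
When the matrix to be inverted is singular, the statistics in the next two
theorems may be given any value. The notation $n_1\asymp n_2$ means that
$n_1/n_2$ stays bounded away from $0$ and $\infty$.

\begin{theorem}\label{th1}
Assume that $n_1\asymp n_2$, $\mu_1=\mu_2$ and
$\ep\|X_1\|^3+\ep\|Y_1\|^3<\infty$. Then, for every nonnegative sequence
$b_n=o(n^{1/6})$,
\[
\sup_{0\le x\le b_n}
\biggl|\frac{\pr(T_n^2\ge x^2)}{\pr(\chi^2(d)\ge x^2)}-1\biggr|\to0
\qquad\text{as }n\to\infty.
\]
\end{theorem}

The one-sample statement comes from the same argument.

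\begin{theorem}\label{th2}
Assume that $\ep\|X_1\|^3<\infty$. Then, for every nonnegative sequence
$b_{n_1}=o(n_1^{1/6})$,
\[
\sup_{0\le x\le b_{n_1}}
\biggl|\frac{\pr\bigl(n_1(\bar X-\mu_1)^\top V_{n1}^{-1}(\bar X-\mu_1)\ge x^2\bigr)}
{\pr(\chi^2(d)\ge x^2)}-1\biggr|\to0
\qquad\text{as }n_1\to\infty.
\]
\end{theorem}

\begin{remark}
These results contain Theorems 2.1 and 2.2 of \citet{LS13}. The proof also
allows the distributions to vary with $n$, provided that
$\ep\|\Sigma_1^{-1/2}(X_1-\mu_1)\|^3$ and $\ep\|\Sigma_2^{-1/2}(Y_1-\mu_2)\|^3$
stay bounded. The weakening of the moment condition is not new; see
\citet{JLWZ26} and \citet{LSSX26}. Our contribution is the proof. It does not
give the sharp error bounds of the latter paper.
\end{remark}

\begin{remark}
The fact that one observation raises $Q$ by at most one goes back, for $d=1$,
to (5.7) of \citet{JSW03}. It is used by \citet{LS13}, and as a deletion lemma
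by \citet{JLWZ26}, to restore truncated observations. The removal of the
sample means in Section~\ref{sec3.1} follows \citet{LS13}. Replacement
arguments have given Cram\'er type theorems for norms of ordinary sums under
exponential type moment conditions; see \citet{Ben87} and \citet{KMB18}. For
coordinatewise self-normalized sums in high dimensions, \citet{SZ26} use the
Lindeberg method to prove central limit theorems, and \citet{WGZ26} combine it
with exponential tilting to bound relative errors. We have not seen the
multiplicative replacement step below used for self-normalized statistics.
\end{remark}

\section{Proof of main results}\label{sec3}

We write $\|\cdot\|$ for the Euclidean and spectral norms, $A\preceq B$ when
$B-A$ is nonnegative definite, and $I$ for the identity matrix. Throughout,
$n$ is large and $y=y_n\ge0$ is an arbitrary sequence with $y=o(n^{1/3})$.
It plays the role of $x^2$. Convergence along every such sequence is
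equivalent to the uniform convergence in the theorems.

Let $\Psi(t)=\pr(\chi^2(d)\ge t)$, $t\in\R$. The function $-\log\Psi$ is
continuous and nondecreasing, it vanishes for $t\le0$, and its derivative
tends to $1/2$ as $t\to\infty$. Therefore $\log\Psi$ is uniformly continuous
on $\R$, and
\begin{equation}\label{chi}
\log\Psi(t)\sim-t/2\quad(t\to\infty),\qquad
\Psi(t-s)\le C_de^{2s/3}\Psi(t)\quad(t\in\R,\ s\ge0).
\end{equation}
In particular, $e^{-cn^{1/3}}=o(\Psi(y))$ for every $c>0$.

\subsection{Proof of Theorems \ref{th1} and \ref{th2}}\label{sec3.1}

Both theorems reduce to a statement about uncentered sums. Let
$\xi_1,\ldots,\xi_n$ be independent random vectors in $\R^d$, whose laws may
depend on $n$, such that for a fixed $K$
\begin{equation}\label{array}
\ep\xi_k=0,\qquad \sum_{k=1}^n\Cov(\xi_k)=I,\qquad
\max_{k\le n}\ep\|\xi_k\|^3\le Kn^{-3/2}.
\end{equation}
Put
\[
S=\sum_{k=1}^n\xi_k,\qquad V=\sum_{k=1}^n\xi_k\xi_k^\top,\qquad
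Q=S^\top V^{-1}S,
\]
with $Q=\infty$ if $V$ is singular.

\begin{proposition}\label{prop}
Under (\ref{array}), $\pr(Q\ge y)=(1+o(1))\Psi(y)$.
\end{proposition}

The proposition is proved in Section~\ref{sec3.2}. To deduce
Theorem~\ref{th1}, take $\mu_1=\mu_2=0$, let
$\Sigma=\Sigma_1/n_1+\Sigma_2/n_2$, and set
\[
\xi_k=\Sigma^{-1/2}X_k/n_1\quad(k\le n_1),\qquad
\xi_{n_1+k}=-\Sigma^{-1/2}Y_k/n_2\quad(k\le n_2).
\]
Condition (\ref{array}) holds because $\Sigma^{-1}\preceq n_j\Sigma_j^{-1}$
for $j=1,2$ and $n_1\asymp n_2$. Let $S_j,V_j,Q_j$ be defined like $S,V,Q$,
using only the $\xi_k$ from the $j$th sample. Then
\[
T_n^2=S^\top\hat V^{-1}S,\qquad
\hat V=V-S_1S_1^\top/n_1-S_2S_2^\top/n_2 .
\]
A nonsingular linear transformation of the $j$th sample leaves $Q_j$
unchanged, so Proposition~\ref{prop} also applies to $Q_1$ and $Q_2$. Choose
$z=z_n$ with $1+y=o(z)$ and $z=o(n^{1/3})$. By (\ref{chi}),
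\[
\pr(Q_j\ge z)=(1+o(1))\Psi(z)=o(\Psi(y)),\qquad j=1,2.
\]
If $Q_1,Q_2<z$, the Cauchy--Schwarz inequality gives
$S_jS_j^\top\preceq Q_jV_j\preceq zV_j$. With $\eta=z/\min(n_1,n_2)$, we then
have $(1-\eta)V\preceq\hat V\preceq V$. Thus $\hat V$ is invertible and
$Q\le T_n^2\le Q/(1-\eta)$ on this event, and so
\[
\pr(Q\ge y)-o(\Psi(y))\le\pr(T_n^2\ge y)\le\pr(Q\ge y-\eta y)+o(\Psi(y)).
\]
Since $\eta y\to0$ and $\log\Psi$ is uniformly continuous, both sides are
$(1+o(1))\Psi(y)$ by Proposition~\ref{prop}. This proves Theorem~\ref{th1}.
For Theorem~\ref{th2}, take $n=n_1$ and $\Sigma=\Sigma_1/n_1$, and delete all
terms that belong to the second sample. \qed

\subsection{Proof of Proposition \ref{prop}}\label{sec3.2}

Call a function $f\in C^3(\R)$ \emph{admissible} if it is strictly positive,
equals $e^t$ for $t\le-1$, and is constant for $t\ge1$. We let $f(\infty)$ be
that constant. From now on, $C$ and $c$ are positive constants that depend
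only on $d$, $K$ and $f$. An admissible $f$ satisfies $f(t)\ge c\min(e^t,1)$
and $|f^{(j)}(t)|\le C\min(e^t,1)$ for $0\le j\le3$. Hence
\begin{equation}\label{adm}
|f^{(j)}(t+s)|\le Cf(t)\qquad\text{for all }t\in\R,\ s\le1,\ 0\le j\le3 .
\end{equation}
Also, by (\ref{chi}),
\begin{equation}\label{size}
\ep f(\chi^2(d)-y)\le C\,\ep\min(e^{\chi^2(d)-y},1)
=C\int_0^\infty e^{-s}\Psi(y-s)\,ds\le C\Psi(y).
\end{equation}
The smooth version of the proposition is as follows.

\begin{lemma}\label{le1}
Under (\ref{array}), for every admissible $f$,
\begin{equation}\label{smooth}
\ep f(Q-y)=\ep f(\chi^2(d)-y)+o(\Psi(y)).
\end{equation}
\end{lemma}

Fix an admissible $f$, a number $0<h<1$, and smooth functions $\phi_-,\phi_+$
with
\[
\ind_{[h,\infty]}\le\phi_-\le\ind_{[0,\infty]}\le\phi_+\le\ind_{[-h,\infty]}.
\]
The functions $f+\phi_\pm$ are admissible too. By subtraction, (\ref{smooth})
holds with $\phi_\pm$ in place of $f$. Therefore
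\[
\Psi(y+h)-o(\Psi(y))\le\pr(Q\ge y)\le\Psi(y-h)+o(\Psi(y)).
\]
Divide by $\Psi(y)$, and let $n\to\infty$ and then $h\to0$. The uniform
continuity of $\log\Psi$ gives Proposition~\ref{prop}. \qed

\subsection{Proof of Lemma \ref{le1}}\label{sec3.3}

We begin with a deterministic lemma on the effect of one observation $u$.
Its point is that the error is measured relative to $F(0)$ and that $u$ is
unrestricted.

\begin{lemma}\label{le2}
Let $f$ be admissible, $y\ge0$, $s\in\R^d$, and let $W\succeq I/2$ be a
symmetric matrix. Define
\[
F(u)=f\bigl((s+u)^\top(W+uu^\top)^{-1}(s+u)-y\bigr),\qquad u\in\R^d.
\]
There is a polynomial $p$ of degree at most two such that, for all $u\in\R^d$
and with $r=\sqrt{1+y}\,\|u\|$,
\begin{equation}\label{onestep}
|p(u)|\le C(r+r^2),\qquad
\biggl|\frac{F(u)}{F(0)}-1-p(u)\biggr|\le Cr^3 .
\end{equation}
The constant $C$ depends only on $f$.
\end{lemma}

\begin{proof}
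Let $q=s^\top W^{-1}s$, $a=u^\top W^{-1}s$ and $b=u^\top W^{-1}u$. Then
$a^2\le qb$ and $0\le b\le2\|u\|^2\le2r^2$. By the Sherman--Morrison formula,
\[
(s+u)^\top(W+uu^\top)^{-1}(s+u)=q+2a+b-\frac{(a+b)^2}{1+b}=q+\Delta,
\]
where
\begin{equation}\label{key}
\Delta=\frac{2a+b-a^2}{1+b}=1-\frac{(1-a)^2}{1+b}\le1 .
\end{equation}
With $t=q-y$, we have $F(0)=f(t)$ and $F(u)=f(t+\Delta)$. So
$0<F(u)/F(0)\le C$ for every $u$, by (\ref{adm}) and (\ref{key}). For $r>1/5$,
the second bound in (\ref{onestep}) therefore follows from the first, and we
need only prove it for $r\le1/5$.

\emph{Case} 1. $q\le4(1+y)$. Here $|a|\le3r$. Take
\[
p(u)=\frac{f'(t)}{f(t)}\,(2a+b-a^2)+\frac{2f''(t)}{f(t)}\,a^2 .
\]
As $a$ is linear and $b$ is quadratic in $u$, this polynomial has degree at
most two. The first bound in (\ref{onestep}) follows from (\ref{adm}). For
$r\le1/5$,
\[
\Delta=2a+b-a^2+O(r^3),\qquad \Delta^2=4a^2+O(r^3),\qquad |\Delta|^3=O(r^3),
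\]
with absolute constants. By Taylor's formula, (\ref{adm}) and (\ref{key}),
\[
\bigl|f(t+\Delta)-f(t)-f'(t)\Delta-\tfrac12f''(t)\Delta^2\bigr|
\le Cf(t)|\Delta|^3 .
\]
Dividing by $f(t)$ gives the second bound.

\emph{Case} 2. $q>4(1+y)$. Take $p=0$. For $r\le1/5$ we have $b\le1/9$, so
$|a|\le\sqrt q/3$. Since $q\ge4$,
\[
q+\Delta\ge q-2|a|-a^2\ge q-q/3-q/9>1+y .
\]
Thus $t$ and $t+\Delta$ both exceed $1$, and $F(u)=F(0)$.
\end{proof}

We shall use Bernstein's inequality in the following form. If
$A_1,\ldots,A_n$ are independent random $d\times d$ matrices with
$\ep\exp(n\|A_j\|/M)\le2$ for all $j$, then
\begin{equation}\label{bern}
\pr\biggl(\Bigl\|\sum_{j=1}^n(A_j-\ep A_j)\Bigr\|>t\biggr)
\le2d^2e^{-c_0nt^2},\qquad 0\le t\le1,
\end{equation}
where $c_0>0$ depends only on $d$ and $M$. This is the usual inequality for
subexponential variables \citep[Theorem 2.8.1]{Ver18}, applied to each entry
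at level $t/d$.

\begin{proof}[Proof of Lemma \ref{le1}]
Let $g_k\sim N(0,\Cov(\xi_k))$, $1\le k\le n$, be independent of each other
and of the $\xi_k$. By (\ref{array}), $\ep\|g_k\|^2\le C/n$ and hence
$\ep\|g_k\|^3\le Cn^{-3/2}$. Let $Q^{(k)}$ be the statistic $Q$ computed from
$g_1,\ldots,g_k,\xi_{k+1},\ldots,\xi_n$, and put
\[
m_k=\ep f(Q^{(k)}-y),\qquad 0\le k\le n .
\]
The left side of (\ref{smooth}) is $m_0$.

\emph{Step} 1. \emph{Replacing one observation.} Fix $1\le k\le n$. Let
$\zeta_j=g_j$ for $j<k$ and $\zeta_j=\xi_j$ for $j>k$, and set
\[
s=\sum_{j\ne k}\zeta_j,\qquad W=\sum_{j\ne k}\zeta_j\zeta_j^\top .
\]
We first check that $W$ is rarely small. Put $A_k=0$ and
$A_j=\zeta_j\zeta_j^\top\ind\{\|\zeta_j\|\le B/\sqrt n\}$ for $j\ne k$. The
third moment bounds give $\|\sum_j\ep A_j-I\|\le C/B+C/n$, which is at most
$1/4$ for a large fixed $B$ and all large $n$. Since $W\succeq\sum_jA_j$,
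inequality (\ref{bern}) with $t=1/4$ yields
\begin{equation}\label{good}
\pr(W\succeq I/2)\ge1-Ce^{-cn}.
\end{equation}

Now condition on $(s,W)$ with $W\succeq I/2$, and let $\ep_k$ denote
expectation over $\xi_k$ and $g_k$ only. In the notation of Lemma~\ref{le2},
\[
f(Q^{(k-1)}-y)=F(\xi_k),\qquad f(Q^{(k)}-y)=F(g_k).
\]
The vectors $\xi_k$ and $g_k$ have the same first two moments, so
$\ep_kp(\xi_k)=\ep_kp(g_k)$. For either choice of $u$, we have
$\ep_kr^3\le C\varepsilon_n$, where
\[
\varepsilon_n=(1+y)^{3/2}n^{-3/2}=o(1/n).
\]
Thus (\ref{onestep}) gives
\[
|\ep_kF(\xi_k)-\ep_kF(g_k)|\le C\varepsilon_nF(0),\qquad
\ep_kF(g_k)\ge(1-C\varepsilon_n^{1/3})F(0)\ge F(0)/2 .
\]
Combine these two bounds and integrate over $\{W\succeq I/2\}$. On the
complement, use (\ref{good}) and the boundedness of $f$. The result is
\[
|m_{k-1}-m_k|\le C\varepsilon_nm_k+Ce^{-cn},\qquad 1\le k\le n .
\]
Since $(1\pm C\varepsilon_n)^n\to1$, these $n$ inequalities together give
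\begin{equation}\label{swap}
m_0=(1+o(1))\,m_n+O(ne^{-cn}).
\end{equation}

\emph{Step} 2. \emph{The normal case.} Let $G=\sum_kg_k\sim N(0,I)$ and
$V^*=\sum_kg_kg_k^\top$. Apply (\ref{bern}) to $A_j=g_jg_j^\top$ with
$t=n^{-1/3}$. Outside an event of probability at most $Ce^{-cn^{1/3}}$, we
have $\|V^*-I\|\le n^{-1/3}$, and therefore
\[
\bigl|Q^{(n)}-\|G\|^2\bigr|\le2n^{-1/3}\|G\|^2 .
\]
Suppose that this bound holds. If $\|G\|^2>2(1+y)$, then $Q^{(n)}-y$ and
$\|G\|^2-y$ both exceed $1$, so $f$ takes the same value at both points.
Otherwise the two points differ by at most $4n^{-1/3}(1+y)=o(1)$, and $\log f$
is Lipschitz by (\ref{adm}). In either case
$f(Q^{(n)}-y)=(1+o(1))f(\|G\|^2-y)$, with a nonrandom bound on the $o(1)$
term. Hence
\begin{equation}\label{gauss}
m_n=(1+o(1))\,\ep f(\chi^2(d)-y)+O(e^{-cn^{1/3}}).
\end{equation}
The additive errors in (\ref{swap}) and (\ref{gauss}) are $o(\Psi(y))$.
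Together with (\ref{size}), this proves (\ref{smooth}).
\end{proof}

\end{document}
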